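\documentclass[12pt,leqno,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{\sc Example}
\numberwithin{equation}{section}

\newcommand{\pol}{{\rm{pol}}}
\newcommand{\Sing}{\mathop{\rm Sing}\nolimits}
\newcommand{\mult}{\mathop{\rm mult}\nolimits}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\e}{\varepsilon}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bX}{{\mathbb X}}

\begin{document}

\title[Vanishing cycles from a single Morse function]
{The vanishing cycles of a meromorphic function from a single Morse function}
\author{Claude}
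\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the cell attachment theorem of Siersma and Tib\u ar
for local and global meromorphic functions $f=p/q$ with isolated
singularities. The cells come from the critical points of $|f-s|^N/|q|$ for
large $N$.
\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

Let $\cZ$ be a complex manifold of dimension $n\ge 1$. By the {\em local
setting} we mean a quotient $p/q$ of two holomorphic germs at a point
$x\in\cZ$. By the {\em global setting} we mean that $\cZ$ is compact and
connected, and that $p$ and $q$ are sections of a holomorphic line bundle $L$.
A single argument will cover the two cases.

The quotient is a holomorphic function $f\colon X\to\bC$ on
$X:=\cZ\setminus\{q=0\}$. It is usually not proper, and it may have
singularities along the indeterminacy locus $\{p=q=0\}$ besides its critical
points. Siersma and Tib\u ar \cite[Theorem 2.8]{ST} showed that, if all these
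singularities are isolated, then $X$ arises from a general fibre $F=f^{-1}(s)$
by attaching $n$-cells. The same holds for a tube around an atypical fibre,
locally or globally. We recall the statement as Theorem \ref{t:attach}.

Their proof first localizes the change of topology at the singular points. A
connectivity theorem of Hamm and L\^e \cite{HL2}, adapted to partial Thom
stratifications in \cite{Ti1}, then deals with dimensions below $n$. Dimensions
above $n$ are dealt with by Lefschetz duality and by a separate bouquet theorem
for the compactified local fibres, which rests on polar curves. Theorems of
Switzer and Whitehead lead back to homotopy types.

None of these steps is needed here. We apply Morse theory to a function which
is essentially
\[ \psi = N\log|f-s|-\log\|q\|, \qquad N\gg 0 .\]
We choose a complete metric in which the second term has bounded gradient. The
Thom condition implies that the gradient of $f$ is bounded from below away from
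the singular points (Lemma \ref{l:grad}). Hence all critical points of $\psi$
lie near the singular points. There $\psi$ is pluriharmonic, so that every
Morse index equals $n$ (Lemma \ref{l:morse}). Finally, a low sublevel set
retracts to $F$ (Lemma \ref{l:retr}). The only tools are the curve selection
lemma, Sard's theorem, and ordinary Morse theory with the Palais--Smale
condition in place of properness. The $n$-cells are obtained directly, without
passing through homology. In \S\ref{s:number}, which is not used in the proof,
we count them by means of the same function.

The ingredients have a history. The use of the norm of a section as a Morse
function goes back to Bott \cite{Bo}. Moduli of products of powers were used on
complements of divisors by Silvotti \cite{Si}, among others. The closest
precedent known to us is Yoshinaga's proof \cite[\S 4]{Yo}, modelled on
\cite{HL1}, of the Lefschetz theorem for a generic hyperplane section of an
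arrangement complement. Perturbation by a small multiple of $d\log q$ is
Ginsburg's device for characteristic cycles \cite{Gi}. Lemma \ref{l:grad} is a
variant of the fact that regularity at infinity of a polynomial implies
Malgrange's condition \cite{ST0,Pa,DRT}, and the flow in Lemma \ref{l:retr} is
the usual one attached to such a condition, cf.\ \cite{Ra}. Fan and Wang
\cite{FW} obtain a cell attachment of the same shape by Morse theory on complete
K\"ahler manifolds, under a tameness hypothesis. What we add is the observation
that the weight $\|q\|^{-1/N}$ restores the Palais--Smale condition in the
presence of isolated singularities on the indeterminacy locus, and trades them
for critical points of index $n$.

As for later work on the theorem, \cite[Theorem 4.1]{Ti2} extends it to
certain singular spaces, which we do not consider, by the scheme of \cite{ST}.
Takeuchi \cite{Ta} uses perverse sheaves to prove a concentration result, in
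cohomology, for a class of rational functions on $\bC^n$.

\section{Isolated singularities along the indeterminacy locus}\label{s:sing}

The definitions are those of \cite[\S 2]{ST}. The fibre over $\infty$ plays no
role, so we put
\[ \bX:=\{(z,t)\in\cZ\times\bC \mid p(z)=tq(z)\},\qquad
   \bX^\pol:=\bX\cap\{q=0\}. \]
Let $\pi(z,t):=t$ and $\bX_A:=\bX\cap\pi^{-1}(A)$. We identify $X$ with the
graph $\bX\setminus\bX^\pol$ of $f$, so that $f=\pi_{|X}$. We consider a locally
finite complex analytic stratification $\cG=\{\cG_\alpha\}$ of $\bX$, induced
from one of the corresponding hypersurface of $\cZ\times\bP^1$, and having $X$
as a stratum.

A {\em partial Thom stratification}, or {\em $\partial\tau$-stratification}, is
one that satisfies Thom's condition $({\rm a}_q)$ along $\bX^\pol$. We only use
this condition for the stratum $X$, where it reads:
\begin{itemize}
\item[(T)] If $y_j\in X$ tends to $\eta\in\cG_\alpha\subset\bX^\pol$ and the
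spaces $\ker dq\subset T_{y_j}X$ tend to a limit $T$, then
$T\supset T_\eta\cG_\alpha$.
\end{itemize}
Here $q$ is read in a local trivialization of $L$, the choice of which is
immaterial \cite[Prop.~3.2]{Ti1}.

\begin{definition}\label{d:sing}
The singular locus $\Sigma=\Sing_\cG f\subset\bX$ is the union of the closures
of the critical sets of the restrictions $\pi_{|\cG_\alpha}$. One says that $f$
has {\em isolated singularities} with respect to $\cG$ if $\dim\Sigma\le 0$.
\end{definition}

Assume that this is the case. In the global setting $\Sigma$ is then finite,
being the trace on $\bX$ of a compact analytic set, and we put $W:=X$.

In the local setting, fix $(x,a)\in\bX$. Let $r$ be the squared distance to
this point in local coordinates, let $B:=\{r<\e^2\}$ and $S:=\partial B$, and
put $W:=X\cap B$. For all small $\e$ we have $\Sigma\cap\bar B\subset\{(x,a)\}$
and, by the curve selection lemma (cf.\ \cite[\S\S 2--3]{Mi2}),
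\begin{equation}\label{eq:sphere}
 dr\ne 0 \ \mbox{ on }\ T_\eta\cG_\alpha\cap\ker d\pi,
 \qquad\mbox{for all $\alpha$ and all }\eta\in S\cap\cG_\alpha\cap\bX_a .
\end{equation}
We fix such an $\e$ and write $\Sigma$ for $\Sigma\cap\bar B$.

In both settings, let $F_A:=W\cap f^{-1}(A)$. A {\em general fibre} is a fibre
$F=F_s$ such that $f_{|W}$ is a trivial fibration over a neighbourhood of $s$.
When a small disc $D$ centered at $a$ is given, we take $s\in D\setminus\{a\}$.
A space is {\em obtained from a subspace $Y$ by attaching cells} if it is
homotopy equivalent, relative to $Y$, to $Y$ with these cells attached.

\begin{theorem}[Siersma--Tib\u ar]\label{t:attach}
Suppose that $f$ has isolated singularities with respect to a
$\partial\tau$-stratification. Let $D$ be a sufficiently small open disc
centered at $a\in\bC$, and let $F$ be a general fibre. Then each of the
following spaces is obtained from $F$ by attaching finitely many cells of real
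dimension $n$:
\begin{enumerate}
\item[(a)] the space $X$, in the global setting;
\item[(b)] the tube $F_D$, in the local or the global setting.
\end{enumerate}
In particular $X/F\simeq\bigvee S^n$ in case {\rm (a)}, and
$F_D/F\simeq\bigvee S^n$ in case {\rm (b)}.
\end{theorem}

The proof occupies \S\ref{s:morse}. We treat (a) as the case $D=\bC$ of (b). In
the global setting the argument in fact applies to every open disc.

\section{A complete metric and a Morse function}\label{s:morse}

In the global setting, choose a Hermitian norm on $L$ which is the absolute
value in a holomorphic trivialization near each of the finitely many points of
$\cZ$ lying under $\Sigma$. In the local setting, choose a smooth function
$\beta\colon[0,\e^2)\to[0,\infty)$ which vanishes near $0$ and tends to $\infty$
at $\e^2$. Define $\rho\colon W\to\bR$ by
\[ \rho:=-\log\|q\|, \qquad\mbox{respectively}\qquad
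   \rho:=-\log|q|+\beta(r). \]
In both cases $\rho$ has compact sublevel sets, and $\rho=-\log|q|$ near
$\Sigma$.

Take any Hermitian metric $|\cdot|_0$ on $\cZ\times\bC$, and give $W$ the
Hermitian metric
\[ |v|^2:=|v|_0^2+d\rho(v)^2+d\rho(iv)^2 . \]
Norms of differentials will be operator norms for this metric. We have
$|d\rho|\le 1$, and since $\rho$ is proper, $W$ is complete. The next lemma is
the only place where the stratification enters the proof.

\begin{lemma}\label{l:grad}
In the local setting, let $D$ be small enough. Then, in both settings, for every
compact set $C\subset D$ and every open neighbourhood $U$ of $\Sigma\cap\bX_D$,
the function $|df|$ has a positive lower bound on $F_C\setminus U$.
\end{lemma}

\begin{proof}
Let $\overline W$ be the closure of $W$ in $\cZ\times\bC$. Let
$K\subset\overline W$ be the closed set of limits of sequences $y_j\in W$ with
$|df(y_j)|\to 0$. Since $\pi$ is proper on $\overline W$, it suffices to show
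that $K\cap\bX_D\subset\Sigma$.

Let $y_j\in W$ tend to a point $\eta\in\cG_\alpha\setminus\Sigma$. If
$\eta\in S$, assume in addition that $\pi(\eta)=a$. Put
$T_j:=\ker dq\subset T_{y_j}X$ if $\eta\in\bX^\pol$, and $T_j:=T_{y_j}X$
otherwise. After passing to a subsequence, $T_j$ tends to a space $T$. It
contains $T_\eta\cG_\alpha$, by (T) in the first case and trivially in the
second. As $\eta\notin\Sigma$, there is $v\in T_\eta\cG_\alpha$ with
$d\pi(v)=1$. Choose $v_j\in T_j$ tending to $v$.

If $\eta\in S$, we can also arrange that $\partial r(v_j)=0$. Indeed, the
complex linear form $\partial r$ is nonzero on $T_\eta\cG_\alpha\cap\ker d\pi$ by
(\ref{eq:sphere}). So we may take $v\in\ker\partial r$, and
$T_j\cap\ker\partial r$ tends to $T\cap\ker\partial r$.

Near $\eta$, the function $\rho$ is the sum of a smooth function on
$\cZ\times\bC$, of the term $-\log|q|$ if $\eta\in\bX^\pol$, and of the term
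$\beta(r)$ if $\eta\in S$. The differentials of these two terms vanish on $v_j$
and $iv_j$. Therefore $|v_j|$ is bounded, while $df(v_j)\to 1$. Thus $|df(y_j)|$
does not tend to $0$, and so $\eta\notin K$.

In the global setting this gives $K\subset\Sigma$. In the local setting it gives
$K\subset\Sigma\cup S$ and $a\notin\pi(K\cap S)$, and we take $D$ disjoint from
the compact set $\pi(K\cap S)$.
\end{proof}

We now construct the Morse function. We may assume that $s\notin\pi(\Sigma)$,
since by local triviality a small move of $s$ does not change the homeomorphism
type of the pair $(F_D,F_s)$. Let $h$ be a M\"obius map from $D$ onto
$\{|t|<R\}$ with $h(s)=0$, where $R=\infty$ if $D=\bC$ and $R=1$ otherwise. Put
$g:=h\circ f$ on $F_D$. Then $F=g^{-1}(0)$, and Lemma \ref{l:grad} also holds for
$|dg|=|h'(f)|\,|df|$.

Around each $\xi\in\Sigma\cap\bX_D$ choose open coordinate balls
\[ U_\xi\Subset V_\xi\Subset\cZ\times(D\setminus\{s\}) \]
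such that the $V_\xi$ are disjoint and $\rho=-\log|q|$ on $X\cap V_\xi\subset W$.
Put $U:=\bigcup U_\xi$, and choose $R_0<R$ with $|g|<R_0$ on $W\cap U$. By Lemma
\ref{l:grad} there is a positive nonincreasing function $m$ on $[0,R)$ such that
$|dg|\ge m(|g|)$ on $F_D\setminus U$.

Fix $R_1\in(R_0,R)$ and $N\ge 3R_1/m(R_1)$. Then $N/\tau\ge 3/m(\tau)$ for
$\tau\le R_1$. Since $1/m$ is locally bounded, the function $N\log\tau$ on
$(0,R_0]$ extends to a diffeomorphism $u\colon(0,R)\to\bR$ with $u'\ge 3/m$.
Thus
\begin{equation}\label{eq:steep}
 u'(|g|)\,|dg|\ge 3 \qquad\mbox{on } F_D\setminus(F\cup U).
\end{equation}
Let $\chi_\xi$ be a smooth function with compact support in $V_\xi$, equal to $1$
on $U_\xi$. Let $\ell_\xi$ be a complex linear form in the local coordinates $z$
of $\cZ$. We define
\[ \sigma:=\rho+\sum_\xi\chi_\xi\re\ell_\xi \ \mbox{ on } W, \qquad\quad
   \psi:=u(|g|)+\sigma \ \mbox{ on } F_D\setminus F . \]
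Like $\rho$, the function $\sigma$ is bounded from below and has compact
sublevel sets. We take the $\ell_\xi$ so small that $|d\sigma|\le 2$. The metric
being Hermitian, $d|g|$ has the same norm as $dg$, so (\ref{eq:steep}) gives
\begin{equation}\label{eq:nocrit}
 |d\psi|\ge 1 \qquad\mbox{outside } U .
\end{equation}

\begin{lemma}\label{l:morse}
For almost all small $\ell_\xi$, the function $\psi$ has finitely many critical
points, and they are nondegenerate of index $n$.
\end{lemma}

\begin{proof}
By (\ref{eq:nocrit}) the critical points lie in the sets $W\cap U_\xi$, where
\[ \psi=\re(N\log g-\log q+\ell_\xi). \]
They are the points where the holomorphic map $d(N\log g-\log q)$, written in
the coordinates $z$, takes the value $-\ell_\xi$. By Sard's theorem this is a
regular value for almost all $\ell_\xi$. The Hessian of $\psi$ is then the real
part of a nondegenerate complex quadratic form in $n$ variables, so it is
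nondegenerate of index $n$.

On $X$ we have $q\,df=dp-t\,dq$. Hence the critical points in $U_\xi$ are
isolated points of the analytic subset of $V_\xi$ given by
\[ p=tq,\qquad N\,\frac{h'(t)}{h(t)}\,(dp-t\,dq)-dq+q\,d\ell_\xi=0 . \]
The irreducible components of an analytic set form a locally finite family, so
only finitely many of its isolated points lie in $U_\xi\Subset V_\xi$.
\end{proof}

We fix such forms $\ell_\xi$. The function $u(|g|)$ is bounded on
$W\cap\bar U$, so there is $c\in\bR$ with $\psi>c$ on $W\cap\bar U$. Put
\[ A:=F\cup\{\psi\le c\}. \]

\begin{lemma}\label{l:retr}
The set $A$ is a closed neighbourhood of $F$ in $W$, and $F$ is a strong
deformation retract of $A$.
\end{lemma}

\begin{proof}
Since $\sigma$ is bounded from below, $|g|\le R_2$ on $A$ for some $R_2<R$. The
function $e^\psi$ extends continuously by $0$ over $F$, and the first assertion
follows. Moreover $A\cap\bar U=\emptyset$, so $|dg|\ge m(R_2)$ on $A$.

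On the open set $\{dg\ne0\}$, let $w$ be the vector field orthogonal to $\ker dg$
with $dg(w)=1$. Its length is $1/|dg|$. For $y\in A$, let $y_\theta$ be the
integral curve through $y_0=y$ of the constant multiple $-g(y)\,w$ of this field.
Then $g(y_\theta)=(1-\theta)g(y)$. If $y\in F$, the curve is constant. Otherwise,
for $0\le\theta<1$ and as long as $y_\theta\notin U$, the inequalities
(\ref{eq:steep}) and $|d\sigma|\le2$ give
\[ \frac{d}{d\theta}\,\psi(y_\theta)\le
 -|g(y)|\Bigl(u'(|g(y_\theta)|)-\frac{2}{|dg(y_\theta)|}\Bigr)<0 . \]
So the curve stays in $A$, where its speed is bounded. Since $A$ is closed in the
complete manifold $W$, the curve is defined up to $\theta=1$, and $y_1\in F$.
The map $(y,\theta)\mapsto y_\theta$ is continuous, by continuous dependence on
initial values and parameters, and it is the required deformation.
\end{proof}

\subsection{Proof of Theorem \ref{t:attach}}
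We use the basic theorem of Morse theory \cite[\S 3]{Mi1} in the form given to it
by Palais \cite{Pal}, see also \cite[Ch.~I]{Ch}:

\smallskip
{\it Let $\psi$ be a smooth function on a complete Riemannian manifold $M$, with
finitely many critical points, all nondegenerate. Assume that every sequence
along which $\psi$ is bounded and $|d\psi|\to0$ has a convergent subsequence. If
$c$ is smaller than all critical values, then $M$ is obtained from
$\{\psi\le c\}$ by attaching one $k$-cell for each critical point of index $k$.}
\smallskip

\noindent
(This is usually stated for a set $\{\psi\le b\}$ with $b$ above the critical
values. One retracts $M$ to that set by concatenating the retractions of
$\{\psi\le b+j+1\}$ to $\{\psi\le b+j\}$, $j\ge0$.)

Take $M:=F_D\setminus F$ with the metric $|v|^2+d\psi(v)^2$. The map
$(\sigma,\psi)\colon M\to\bR^2$ is proper, because a bound on $\sigma$ and $\psi$
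confines a point to a compact subset of $W$ and confines $|g|$ to a compact
subset of $(0,R)$. This map has bounded differential, so $M$ is complete.

In the new metric the norm of $d\psi$ is $|d\psi|/\sqrt{1+|d\psi|^2}$. By
(\ref{eq:nocrit}), a sequence along which this norm tends to $0$ eventually lies
in $U$, where $u(|g|)$ is bounded. If $\psi$ is bounded along the sequence, then
so is $\sigma$, and by properness a subsequence converges in $M$.

By Lemma \ref{l:morse} and the choice of $c$, the manifold $F_D\setminus F$ is
therefore obtained from $A\setminus F$ by attaching finitely many $n$-cells. The
maps and homotopies involved are stationary on $A\setminus F$, and $A$ is a
neighbourhood of $F$, so they extend by the identity over $F$. Hence $F_D$ is
obtained from $A$ by attaching the same cells.

Each attaching map is defined on $S^{n-1}$, so it can be deformed off the other
$n$-cells into $A$, and then into $F$ by Lemma \ref{l:retr}. This does not change
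the homotopy type relative to $A$. Retracting $A$ to $F$, we get a homotopy
equivalence
\[ F_D\simeq F\cup e^n\cup\dots\cup e^n \qquad\mbox{relative to } F . \]
Collapsing $F$ gives $F_D/F\simeq\bigvee S^n$. This proves (b), and the case
$D=\bC$ is (a). \qed

\section{The number of cells and an example}\label{s:number}

The function $\psi$ also yields the count of \cite[Corollary 3.7]{ST}, in terms
of polar multiplicities. For $\xi\in\Sigma\cap X$, let $\mu_\xi$ be the Milnor
number of $f$ at $\xi$. For $\xi\in\Sigma\cap\bX^\pol$, let $\Gamma_\xi$ be the
germ at $\xi$ of the closure of $\{df\wedge dq=0\}\subset X$, with the
multiplicities given by this equation. The proof of Lemma \ref{l:grad} shows that
$df\neq0$ on $\ker dq$ near every point of $\bX^\pol\setminus\Sigma$ close to
$\xi$. Hence $\Gamma_\xi\cap\{q=0\}\subset\{\xi\}$, and $\Gamma_\xi$ is a curve or
is empty. Put $\lambda_\xi:=\mult_\xi(\Gamma_\xi,\bX_{\pi(\xi)})$. By
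\cite[(3.3)]{ST}, this is the polar Milnor number of that paper.

\begin{proposition}\label{p:number}
The number of cells in Theorem \ref{t:attach} is
\[ \sum_{\xi\in\Sigma\cap F_D}\mu_\xi\ +
   \sum_{\xi\in\Sigma\cap\bX_D\cap\bX^\pol}\lambda_\xi , \]
where $D=\bC$ in case {\rm (a)}.
\end{proposition}

\begin{proof}
The number is the rank of $H_n(F_D,F)$, so it does not depend on our choices. The
critical points of the unperturbed function $\psi_0:=u(|g|)+\rho$ are the zeros
in $W\cap U$ of
\[ \omega_N:=\frac{dg}{g}-\frac1N\,\frac{dq}{q}. \]
There $|dq/q|=|d\rho|\le1$, so by Lemma \ref{l:grad} all these zeros approach
$\Sigma$ as $N\to\infty$. Near a point $\xi\in X$, conservation of number shows
that there are $\mu_\xi$ of them, counted with multiplicities.

Near a point $\xi\in\bX^\pol$ the zeros lie on $\Gamma_\xi$. Let $\zeta$ be a
uniformizing parameter of a branch. Along the branch $dq$ is a multiple of $df$
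and $q$ is not constant, so $f-\pi(\xi)$ has some finite order $k$. The pull-back
of $\omega_N$ is
\[ \bigl(\zeta^k\cdot{\rm unit}-N^{-1}\cdot{\rm unit}\bigr)\,d\zeta/\zeta , \]
with units independent of $N$. For large $N$ it has exactly $k$ zeros near
$\zeta=0$, all simple. At such a zero take coordinates $(f,z_2,\dots,z_n)$ on
$X$. The coefficients of $dz_2,\dots,dz_n$ in $\omega_N$ define $\Gamma_\xi$ as a
complete intersection, and the coefficient of $df$ has a simple zero on the
branch. So the multiplicity of the zero is that of the branch in $\Gamma_\xi$.
Summing over the branches gives $\lambda_\xi$.

Now perturb $\psi_0$ by real parts of small generic linear forms, cut off near
these finitely many zeros. Each zero splits into as many nondegenerate critical
points of index $n$ as its multiplicity, and no other critical point appears. The
rest of \S\ref{s:morse} applies to this function unchanged.
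\end{proof}

\begin{example}
Consider Broughton's polynomial $x+x^2y$, that is $f=(xz^2+x^2y)/z^3$ on
$\bP^2$. Here $X=\bC^2$ and $F\cong\bC^*$. There are no critical points in $X$,
and one can take $\Sigma=\{\xi\}$ with $\xi=([0:1:0],0)$. In the chart $y=1$ we
have $q=z^3$, and $\Gamma_\xi$ is the curve $x=-z^2/2$, on which $f=-z/4$. For
$s\ne0$ and $N>3$, the form $N\,df/(f-s)-3\,dz/z$ has a single zero, at
$z=12s/(N-3)$. This point tends to $\xi$ as $N\to\infty$. It gives the $2$-cell in
$\bC^2\simeq\bC^*\cup e^2$.
\end{example}

\end{document}
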